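\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\subsec}[1]{\bigskip\noindent\refstepcounter{equation}{\bf \theequation. #1}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf \large On the linear dilatation of quasiconformal maps\\ with identity boundary values}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract: Teichm\"uller's displacement problem is studied for the linear dilatation in $\R^n$, $n\ge3$. The conjecture of Anderson and Vamanamurthy that the planar bound remains valid is disproved for every $n\ge 3$ and every dilatation $K>1$. The largest hyperbolic displacement is shown to be of order $K^{1-1/n}$ instead of $K^{1/2}$. The main tool is an asymptotically exact description of the limits of maps with bounded linear dilatation, which also yields the asymptotically sharp form of a theorem of Gehring and Iwaniec.

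%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Given a proper subdomain $G$ of $\R^n$, we write $Id(\partial G)$ for the class of homeomorphisms of $\overline{\R^n}$ that fix every point outside $G$. If $A$ is an invertible matrix with singular values $\lambda_1\ge\dots\ge\lambda_n$, we put $H(A)=\lambda_1/\lambda_n$. The linear dilatation of a quasiconformal map $f$ is
$$
H(f)=\operatorname*{ess\,sup}_x H(f'(x)).
$$
The maximal dilatation $K(f)$ is as in \cite{v}, so that $K(f)\le H(f)^{n-1}$. The hyperbolic metric of the unit ball $B^n$ is denoted by $\rho$ and the quasihyperbolic metric of $G$ by $k_G$. We are concerned with the following problem, cf. \cite[Problem 1.1]{mv}.

\begin{problem}\label{prob}
For $a,b\in G$, how small can the dilatation of a map $f\in Id(\partial G)$ with $f(a)=b$ be?
\end{problem}

For the disk the answer is classical. Let $\mu(r)$ be the modulus of the Gr\"otzsch ring $B^2\setminus[0,r]$.

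\begin{theorem}{\rm (Teichm\"uller \cite{t}, Krzy\.z \cite{k})}
If $f\in Id(\partial B^2)$ and $H(f)\le K$, then
\begin{equation}\label{c1}
|f(0)|\le c_1(K)=\mu^{-1}\Big(\log\frac{\sqrt K+1}{\sqrt K-1}\Big),
\end{equation}
and the bound is attained.
\end{theorem}

G. D. Anderson and M. K. Vamanamurthy \cite{av} extended this theorem to $B^n$ for maps with a certain symmetry. They expected the symmetry to be superfluous.

\begin{conjecture}\label{conj}{\rm \cite[p. 2]{av}}
The bound (\ref{c1}) holds for all $f\in Id(\partial B^n)$, $n\ge3$, with $H(f)\le K$.
\end{conjecture}

Without any symmetry, V. Manojlovi\'c and M. Vuorinen \cite{mv} bounded the displacement in terms of $K(f)$, and M. Vuorinen and X. Zhang \cite{vz} refined their estimate. These results leave the conjecture open. For other domains, Gehring and Palka \cite{gp} constructed maps as in Problem \ref{prob} with $K(f)\le\exp(c\,k_G(a,b))$, and the following lower bound is known.

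\begin{theorem}\label{vuthm}{\rm \cite{vu}, \cite{mv}, \cite{vz}}
If $G$ is a uniform domain with connected, or merely uniformly perfect, boundary, then there is $d=d(G)>0$ such that $K(f)\ge d\,k_G(a,f(a))^n$ for all quasiconformal $f\in Id(\partial G)$ and all $a\in G$.
\end{theorem}

Our first result is that Conjecture \ref{conj} fails in all cases.

\begin{theorem}\label{thmA}
For every $n\ge3$ and every $K>1$ there is a quasiconformal map $f\in Id(\partial B^n)$ with $H(f)\le K$ and $|f(0)|>c_1(K)$.
\end{theorem}

The second result replaces the exponential bound of Gehring and Palka by a power with the best exponent. It shows that even the order of growth in the conjecture is wrong.

\begin{theorem}\label{thmB}
Let $G$ be a proper subdomain of $\R^n$, $n\ge3$, and let $a,b\in G$. Then there is a quasiconformal map $f\in Id(\partial G)$ with $f(a)=b$ and
$$
H(f)\le C\,(1+k_G(a,b))^{n/(n-1)},
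$$
where $C$ depends only on $n$.
\end{theorem}

\begin{corollary}\label{corB}
For the domains of Theorem \ref{vuthm} and $n\ge3$, the least linear and maximal dilatations in Problem \ref{prob} are comparable to $(1+k_G(a,b))^{n/(n-1)}$ and $(1+k_G(a,b))^{n}$, respectively, with constants depending only on $G$. In particular, the function
$$
D_n(K)=\sup\{\rho(0,f(0)) : f\in Id(\partial B^n),\ H(f)\le K\}
$$
satisfies $C_n^{-1}K^{1-1/n}\le D_n(K)\le C_nK^{1-1/n}$ for $K\ge2$.
\end{corollary}

The conjectured value was $D_2(K)$, which is asymptotic to $(\pi^2/4)\sqrt K$ as $K\to\infty$.

Behind both theorems is the fact, discovered by T. Iwaniec \cite{i}, that the linear dilatation is not lower semicontinuous when $n\ge3$. Let $\Lambda_n(M)$ be the supremum of $H(f)$ over all homeomorphisms $f$ that are locally uniform limits of maps with linear dilatation at most $M$. Gehring and Iwaniec \cite{gi} proved that
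$$
\Lambda_n(M)\le\big((M+M^{n-1})/2\big)^{2/n}.
$$
S. M. Hashemi and G. J. Martin \cite{hm1,hm2} showed that in dimension three the dilatation can jump in the limit by any factor less than $\sqrt2$, and conjectured that it cannot jump by more. The jump can in fact be much larger. Consider
$$
A(\alpha,\beta)=\begin{pmatrix}\tau&0&\alpha\tau^2\\0&1/\tau&\beta\tau\\0&0&1\end{pmatrix},\qquad\tau\to\infty .
$$
The matrices $A(2,0)$ and $A(0,2)$ differ by a matrix of rank one and have linear dilatation $\sim4\tau^3$, whereas their mean $A(1,1)$ has linear dilatation $\sim\tau^4$.

To describe all limits, put
$$
H_k(A)=\frac{(\lambda_1\cdots\lambda_k)^{1/k}}{(\lambda_{k+1}\cdots\lambda_n)^{1/(n-k)}},\qquad
H_*(A)=\inf_{p,t}\ \max_{1\le k<n}\ \frac{H_k(A)}{p_k^{1/k}\,t_k^{1/(n-k)}},
$$
where $p$ and $t$ run over the probability vectors with $n-1$ positive entries. Choosing $p_k\ge2^{-k}$ and $t_k\ge2^{k-n}$ we see that
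\begin{equation}\label{four}
\max_kH_k(A)\le H_*(A)\le4\max_kH_k(A).
\end{equation}
The next theorem says that, for large dilatations, $H_*$ is the lower semicontinuous envelope of $H$.

\begin{theorem}\label{thmC}
For $n\ge3$ and $\eps>0$ there is $M_0$ such that the following holds for all $M\ge M_0$.
\begin{enumerate}
\item If a homeomorphism $f$ is a locally uniform limit of quasiconformal maps $f_j$ with $H(f_j)\le M$, then $H_*(f'(x))\le(1+\eps)M$ almost everywhere.
\item If $g:G\to G'$ is a $C^1$ diffeomorphism with $H_*(g'(x))\le M$ for all $x$, then $g$ is a uniform limit of quasiconformal maps $f_j$ of $G$ onto $G'$ with $H(f_j)\le(1+\eps)M$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corC}
For $n\ge3$ we have, as $M\to\infty$,
$$
\Lambda_n(M)\sim\Big(\frac{(n-1)^{n-1}}{n^n}\Big)^{2/n}M^{2-2/n}.
$$
\end{corollary}

Thus the exponent of Gehring and Iwaniec is sharp in every dimension, their constant is not, and the conjecture of Hashemi and Martin is false.

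The maps that we construct are locally Lipschitz but need not be smooth, and their dilatation is controlled almost everywhere. An exceptional set is already present in the classical case: the planar extremal map has pointwise linear dilatation $K^2$ at the origin. We do not know the exact value of $D_n(K)$ for any $n\ge3$ and $K>1$, nor whether Conjecture \ref{conj} holds for diffeomorphisms.

%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}

From now on $n\ge3$. We write $|A|$ for the operator norm and $|E|$ for the Lebesgue measure. The matrix $\wedge^kA$ of $k\times k$ minors of $A$ has norm $\lambda_1\cdots\lambda_k$, so that
\begin{equation}\label{wedge}
|\wedge^kA|=H_k(A)^{k(n-k)/n}\,|\det A|^{k/n}.
\end{equation}

\subsec{Lamination hulls.}
Let $U=U^{(0)}$ be an open set of $n\times n$ matrices. Let $U^{(j+1)}$ be the union of all segments $[A,B]$ with $A,B\in U^{(j)}$ and $\operatorname{rank}(A-B)\le1$. These sets are open and increase with $j$, and their union is denoted by $U^{lc}$. The next lemma is a basic case of convex integration, due to Gromov \cite{g} and M\"uller and \v Sver\'ak \cite{ms}. We recall the proof.

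\begin{lemma}\label{ci}
Let $U$ be a bounded open set of matrices and $\Omega\subset\R^n$ a bounded open set. Let $g:\Omega\to\R^n$ be $C^1$ with $g'(\Omega)\subset U^{(j)}$ for some $j\ge1$. Then there is a Lipschitz map $\phi:\R^n\to\R^n$, vanishing outside $\Omega$, such that $g'+\phi'\in U$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
We first find $\phi\in C_0^\infty(\Omega)$, arbitrarily small in the supremum norm, such that $g'+\phi'$ lies in $U^{(j)}$ everywhere and in $U^{(j-1)}$ on an open set of measure at least $|\Omega|/2$.

For $x_0\in\Omega$ there are $s<0<t$ and nonzero vectors $a,b$ such that $g'(x_0)+s\,a\otimes b$ and $g'(x_0)+t\,a\otimes b$ belong to $U^{(j-1)}$. Take a smooth periodic function $h$ with $s\le h'\le t$ and with $h'\in\{s,t\}$ on nine tenths of a period. On a ball $D$ centered at $x_0$ consider $N^{-1}\chi(x)h(Nb\cdot x)a$, where $\chi\in C_0^\infty(D)$, $0\le\chi\le1$, and $\chi=1$ on most of $D$. Its derivative is $\chi h'\,a\otimes b+O(1/N)$. If $D$ is small and $N$ is large, this map has the required properties in $D$, with $3/4$ in place of $1/2$. By Vitali's theorem, finitely many disjoint balls of this kind fill two thirds of $\Omega$. This proves the first assertion.

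Applying it $j$ times, in successively smaller open sets, we keep the derivative in $U^{(j)}$ and bring it into $U$ on a finite union $E$ of closed cubes with $|E|\ge2^{-j-1}|\Omega|$. Repeat this in $\Omega\setminus E$, and so on, with summable supremum norms. The partial sums of the corrections are uniformly Lipschitz because $U^{(j)}$ is bounded. Their limit is the required map.
\end{proof}

\begin{lemma}\label{deg}
Let $D$ be an open ball or cube, and let $g$ be a sense-preserving homeomorphism defined near $\overline D$. Let $f:\overline D\to\R^n$ be Lipschitz, with $f=g$ on $\partial D$, and with $\det f'>0$ and $H(f')\le M$ almost everywhere. Then $f$ maps $\overline D$ homeomorphically onto $g(\overline D)$ and is quasiconformal in $D$.
\end{lemma}

\begin{proof}
The map $f$ is quasiregular and nonconstant. By Reshetnyak's theorem it is open and discrete, with positive local index \cite[I.4]{r}. Its degree is $1$ at the points of $g(D)$ and $0$ outside $g(\overline D)$. Hence the former points have exactly one preimage and the latter have none. Since $f(D)$ is open, it does not meet $g(\partial D)$.
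\end{proof}

\subsec{The function $\Gamma$.}
Let $U_M=\{A:\det A>0,\ H(A)<M\}$. For $\det A>0$ put
$$
\Gamma(A)=\inf\{\log M: A\in U_M^{lc}\}.
$$
This depends only on the singular values of $A$ and is unchanged when $A$ is multiplied by a positive number. For $\ell\in\R^n$ we write $\Gamma(\ell)=\Gamma(\diag(e^{\ell_1},\dots,e^{\ell_n}))$. Let $S_k(\ell)$ be the sum of the $k$ largest entries of $\ell$, and put
$$
\gamma_k(\ell)=\frac{S_k(\ell)}k-\frac{S_n(\ell)-S_k(\ell)}{n-k},\qquad\gamma(\ell)=\max_{1\le k<n}\gamma_k(\ell).
$$
Thus $\gamma_k$ corresponds to $\log H_k$.

Recall that $\ell$ majorizes $\ell'$ if $S_k(\ell')\le S_k(\ell)$ for all $k$, with equality for $k=n$. Equivalently, $\ell'$ is obtained from $\ell$ by permutations and finitely many moves, each of which brings two entries closer together and keeps their sum \cite[Chapter 2]{mo}. Such moves do not increase any $\gamma_k$. Part (3) below is a familiar device in the study of isotropic sets of matrices, cf. \cite{d}.

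\begin{lemma}\label{basic}
\begin{enumerate}
\item $\Gamma(\ell)\le\max_i\ell_i-\min_i\ell_i$ and $|\Gamma(\ell)-\Gamma(\ell')|\le2\max_i|\ell_i-\ell_i'|$.
\item If $A$ is a convex combination of matrices $A_k$ with positive determinant that differ only in one column, then $\Gamma(A)\le\max_k\Gamma(A_k)$.
\item If $\ell$ majorizes $\ell'$, then $\Gamma(\ell')\le\Gamma(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is clear. Multiplication by a matrix $B$ with $\det B>0$ preserves rank-one segments, and so maps $U_M^{lc}$ into $U_{MH(B)}^{lc}$. This gives the second inequality. Part (2) holds because any two of the matrices in question differ by a matrix of rank at most one.

For (3), let $xy=x'y'$ and $0<y\le x',y'\le x$. For a suitable $\tau$ both matrices $\left(\begin{smallmatrix}x'&\pm\tau\\0&y'\end{smallmatrix}\right)$ have singular values $x,y$, and their mean is $\diag(x',y')$. Now apply (2).
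\end{proof}

The following lemma extends the example in the introduction.

\begin{lemma}\label{split}
Let $x_1\ge\dots\ge x_r$, $r\ge3$, be some of the entries of $\ell$. Let $s_i\in[x_{i+1},x_i]$, let $p,t\in\R^{r-1}$ be positive probability vectors, and put
$$
v_k=\sum_{i\le k}x_i-\sum_{i<k}s_i,\qquad1\le k\le r.
$$
Then $\Gamma(\ell)\le\max_{k<r}\Gamma(\ell^k)$, where $\ell^k$ is obtained from $\ell$ by replacing $x_1,\dots,x_r$ with
$$
s_i\ \ (i\ne k),\qquad v_k+\eps_k-\log p_k,\qquad s_k+v_r-v_k-\eps_k+\log t_k ,
$$
for certain numbers $\eps_k$ satisfying
$$
0\le\eps_k\le\tfrac12\log\big(1+e^{2(s_k-v_k)}+e^{2(v_r-v_k)}\big)\le\tfrac12\log3 .
$$
\end{lemma}

\begin{proof}
We work in an $r\times r$ block and leave the other entries of $\ell$ in a diagonal block. Let $A$ have the columns
$$
e^{s_1}e_1,\ \dots,\ e^{s_{r-1}}e_{r-1},\ \ \textstyle\sum_{k\le r}e^{v_k}e_k .
$$
The minor with rows $1,\dots,k$ and columns $1,\dots,k-1,r$ equals $e^{x_1+\dots+x_k}$, and for $k=r$ it is $\det A$. Hence the logarithms of the singular values of $A$ majorize $(x_1,\dots,x_r)$.

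Let $A_k$, $k<r$, be $A$ with the last column replaced by $(e^{v_k}e_k+t_ke^{v_r}e_r)/p_k$. Then $A=\sum p_kA_k$. The singular values of $A_k$ are the numbers $e^{s_i}$, $i\ne k$, together with those of
$$
\begin{pmatrix}e^{s_k}&e^{v_k}/p_k\\0&t_ke^{v_r}/p_k\end{pmatrix}.
$$
The larger singular value of this matrix lies between $e^{v_k}/p_k$ and the Hilbert--Schmidt norm, and the smaller one is found from the determinant. Finally, $v_k\ge x_k\ge s_k$ and $v_{k+1}-v_k=x_{k+1}-s_k\le0$. The assertion follows from Lemma \ref{basic}(2),(3).
\end{proof}

We record the case of three entries $x\ge y\ge z$ and $p=t$. Let $\ell'$ be obtained from $\ell$ by replacing $(y,z)$ with $(s_2,y+z-s_2)$, and $\ell''$ by replacing $(x,y)$ with $(s_1,x+y-s_1)$. By Lemmas \ref{split} and \ref{basic}(1),
\begin{equation}\label{triple}
\Gamma(\ell)\le\max\{\Gamma(\ell')+2\eps_1-2\log p_1,\ \Gamma(\ell'')+2\eps_2-2\log p_2\}.
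\end{equation}
Here $\eps_1\le e^{y-x}$ if $s_1=(x+y)/2$, and $\eps_2\le e^{z-y}$ if $s_2=(y+z)/2$.

For Theorem \ref{thmA} we need a quantitative form of the failure of rank-one convexity found in \cite{i} and \cite{hm2}. It must remain usable when two singular values nearly coincide.

\begin{lemma}\label{local}
For $K>1$ there is $c>0$ with the following property. Suppose that $0<\delta\le1$, $\det A>0$, and
$$
\lambda_1\ge(1+\delta)\lambda_2,\qquad\lambda_{n-1}\ge(1+\delta)\lambda_n,\qquad K\le H(A)\le K+c\delta^2 .
$$
Then $A$ is the midpoint of a rank-one segment whose endpoints lie in $U_K$ and have norm at most $2|A|$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_n=1$ and $c\le1$. After multiplication by orthogonal matrices, $A$ becomes $S=\diag(\lambda_1,-\lambda_2,\lambda_3,\dots,\lambda_n)$. Put
$$
S_t=S+t\,a\otimes a,\qquad a=\sqrt{\lambda_1}\,e_1+Ne_2+\sqrt{\lambda_n}\,e_n .
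$$
The singular values of this symmetric matrix are the absolute values of its eigenvalues. The perturbation acts in the span of $e_1,e_2,e_n$, where the eigenvalues $\lambda_1,-\lambda_2,\lambda_n$ are at least $\min\{2,K-1\}$ apart. The eigenvalues issuing from $\lambda_1$ and $\lambda_n$ are therefore
\begin{align*}
x_1(t)&=\lambda_1\Big(1+t+t^2\Big(\frac{N^2}{\lambda_1+\lambda_2}+\frac{\lambda_n}{\lambda_1-\lambda_n}\Big)\Big)+O(t^3),\\
x_n(t)&=\lambda_n\Big(1+t+t^2\Big(\frac{N^2}{\lambda_n+\lambda_2}-\frac{\lambda_1}{\lambda_1-\lambda_n}\Big)\Big)+O(t^3),
\end{align*}
with constants depending only on $K$ and $N$. If $N=N(K)$ is large enough, then $x_1(t)/x_n(t)\le H(A)(1-t^2)$ for small $|t|$.

Take $t=\pm c'\delta$ with a small $c'=c'(K)$. All eigenvalues move by $O(t)$. Hence $x_1(t)$ and $x_n(t)$ are still the extreme singular values, the determinant keeps its sign, and $|S_t|\le2|A|$. For $c=c'^2$ we get $H(S_t)\le(K+c\delta^2)(1-c\delta^2)<K$.
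\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmC}}

We estimate $\Gamma$ in three steps. The first estimate is rough. It will be applied to matrices that have room to spare.

\begin{lemma}\label{rough}
For all $\ell\in\R^n$ and $\delta>0$,
$$
\Gamma(\ell)\le(1+2\delta)\gamma(\ell)+2n\delta^{-2}\log12 .
$$
\end{lemma}

\begin{proof}
Fix $g=\gamma(\ell)$, which we may assume to be positive. Call a vector terminal if it has no three entries $x,y,z$ with $x-y\ge\delta g$ and $y-z\ge\delta g$. Every entry of a terminal vector is within $\delta g$ of the largest or of the smallest entry. Hence these two differ by at most $\gamma+2\delta g$. By Lemma \ref{basic}(1), a terminal vector with $\gamma\le g$ has $\Gamma\le(1+2\delta)g$.

If $\ell$ is not terminal, apply (\ref{triple}) to such a triple, with $p_1=p_2=1/2$, $s_1=(x+y)/2$ and $s_2=(y+z)/2$. This gives
$$
\Gamma(\ell)\le\max\{\Gamma(\ell'),\Gamma(\ell'')\}+\log12 .
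$$
Continue with $\ell'$ and $\ell''$, keeping $g$ fixed. Each step preserves the mean $\bar\ell$ of the entries, does not increase $\gamma$, and lowers $\sum(\ell_i-\bar\ell)^2$ by at least $\delta^2g^2/2$. This sum is initially at most $ng^2$, because $|\ell_i-\bar\ell|\le\max\{\gamma_1(\ell),\gamma_{n-1}(\ell)\}$. So every branch reaches a terminal vector in at most $2n\delta^{-2}$ steps.
\end{proof}

\begin{lemma}\label{single}
For $a,\eps\in(0,1)$ there is $m_0$ with the following property. Suppose that $m\ge m_0$, $\ell_1\ge\dots\ge\ell_n$, and that for some $k$
$$
\gamma_k(\ell)\le m,\qquad\ell_k-\ell_{k+1}\ge am,\qquad\gamma_j(\ell)\le(1-a)m\quad(j\ne k).
$$
Then $\Gamma(\ell)\le m+\eps$.
\end{lemma}

\begin{proof}
Call the $k$ largest entries upper and the others lower. Let $u$ and $d$ be the means of the two groups, so that $u-d\le m$.

Suppose that $\tilde\ell$ is obtained by replacing one upper and one lower entry with their mean. Then $\tilde\ell$ is the mean of $\ell$ and a transposition of $\ell$. Any $k$ entries of $\ell$ other than the upper ones have sum at most $S_k(\ell)-am$. Hence $S_k(\tilde\ell)\le S_k(\ell)-am/2$, and it follows that $\gamma(\tilde\ell)\le(1-2a/n)m$. By Lemma \ref{rough},
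\begin{equation}\label{side}
\Gamma(\tilde\ell)\le(1-a/n)m+C(n,a).
\end{equation}

Fix $\delta>0$ with $-2\log(1-\delta)<\eps/(2n)$. If the lower entries are not all equal, choose lower entries $y>d>z$ and an upper entry $x$. Apply (\ref{triple}) with $s_1=(x+y)/2$, $s_2=d$ and $p=(1-\delta,\delta)$. The vector $\ell''$ satisfies (\ref{side}), and $\eps_1\le e^{-am}$. Therefore, for large $m$,
$$
\Gamma(\ell)\le\max\{\Gamma(\ell')+\eps/n,\ m\}.
$$
The vector $\ell'$, once reordered, satisfies the hypotheses of the lemma with the same $u$ and $d$. It has more entries equal to $d$ than $\ell$ has.

If the upper entries are not all equal, choose upper entries $x>u>y$ and a lower entry $z$. Use $s_1=u$, $s_2=(y+z)/2$ and $p=(\delta,1-\delta)$. The same argument applies with the roles of $\ell'$ and $\ell''$ interchanged.

After at most $n$ steps all entries equal $u$ or $d$. For this last vector $\Gamma\le u-d\le m$, and the lemma follows.
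\end{proof}

\begin{lemma}\label{sharp}
For $\eps>0$ there is $M_0$ such that $A\in U_{(1+\eps)M}^{lc}$ whenever $M\ge M_0$, $\det A>0$ and $H_*(A)\le M$.
\end{lemma}

\begin{proof}
Assume that $\det A=1$. Fix a small $\delta>0$ and put $m=\log M+3\delta$. Take nearly optimal vectors in the definition of $H_*(A)$ and mix them with the uniform vector in the ratio $(1-\delta):\delta$. This gives probability vectors $p,t$, with entries at least $\delta/n$, such that
$$
\log(\lambda_1\cdots\lambda_k)\le P_k:=\frac{k(n-k)}n\,m+\frac{n-k}n\log p_k+\frac kn\log t_k,\qquad1\le k<n .
$$
Put $P_0=P_n=0$ and $\ell_i=P_i-P_{i-1}$. In what follows $m\to\infty$, and the error terms depend only on $n$ and $\delta$. We have $\ell_i=(n+1-2i)m/n+O(1)$. So $\ell$ is decreasing for large $m$, and $\Gamma(A)\le\Gamma(\ell)$ by Lemma \ref{basic}(3).

Apply Lemma \ref{split} to all entries of $\ell$, with these $p,t$ and with $s_i=(n-2i)m/n$. Since $s_1+\dots+s_j=j(n-j-1)m/n$, we have $v_n=0$ and $v_k=(n-k)m/n+O(1)$. In particular $\eps_k=o(1)$. Up to $O(1)$, the entries of $\ell^k$ are $m/n$ times the numbers in the two groups
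$$
\{n-2i\ (i<k),\ \ n-k\}\qquad\text{and}\qquad\{n-2i\ (k<i<n),\ \ -k\}.
$$
The numbers in the first group are at least $n-2k+1$, and those in the second are at most $n-2k-1$. The exact sums of the corresponding entries of $\ell^k$ are $P_k+\eps_k-\log p_k$ and $-P_k-\eps_k+\log t_k$. Hence
$$
\gamma_k(\ell^k)=m+\frac{n\,\eps_k}{k(n-k)}=m+o(1).
$$
If $j<k$, the sum of the $j$ largest numbers is at most
$$
\max\{j(n-j-1),\ (j-1)(n-j)+n-k\}\le j(n-j)-1,
$$
while the sum of all the numbers is zero. Therefore $\gamma_j(\ell^k)\le(1-4/n^2)m+O(1)$. The same holds for $j>k$, because a change of sign interchanges $k$ and $n-k$.

Lemma \ref{single}, with $a=1/n^2$, now gives $\Gamma(\ell^k)\le m+o(1)$ for every $k$. Thus $\Gamma(A)\le\log M+4\delta$ for large $M$, and it suffices to take $4\delta<\log(1+\eps)$.
\end{proof}

\subsec{Proof of Theorem \ref{thmC}(2).}\label{cubes}
We may assume that $g$ is sense-preserving. Let $Q\subset G$ be a closed cube. By Lemma \ref{sharp}, the compact set $g'(Q)$ lies in $U_{(1+\eps)M}^{lc}$. Hence it lies in $U^{(j)}$ for some $j$ and some bounded open set $U\subset U_{(1+\eps)M}$. By Lemmas \ref{ci} and \ref{deg}, there is a Lipschitz homeomorphism $f:Q\to g(Q)$ with $f=g$ on $\partial Q$ and $H(f)\le(1+\eps)M$.

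Divide $G$ into a locally finite family of nonoverlapping cubes whose images under $g$ have diameter less than $1/i$. Modify $g$ as above in each cube. The result is a locally Lipschitz homeomorphism $f_i:G\to G'$ with $H(f_i)\le(1+\eps)M$ and $|f_i-g|<1/i$. \hfill$\square$

\subsec{Proof of Theorem \ref{thmC}(1).}
As in \cite{gi}, we use the weak continuity of minors. The additional observation is that only one of the quantities $H_k$ can be near its maximum.

Let $m=\log M$ and $m\ge\ell_1\ge\dots\ge\ell_n\ge0$. If $k<k'$, then
$$
\gamma_k(\ell)\le m-\ell_{k+1}/n,\qquad\gamma_{k'}(\ell)\le m-(m-\ell_{k+1})/n .
$$
So $\gamma_k(\ell)\le m-m/(2n)$ for all $k$ with at most one exception, and $\gamma_k(\ell)\le m$ always.

Let $D$ be a ball with closure in the domain, and put $\theta=M^{-1/(4n)}$ and $J_j=|\det f_j'|$. By (\ref{wedge}) there is a measurable partition $E_1,\dots,E_{n-1}$ of $D$, depending on $j$, such that almost everywhere
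$$
|\wedge^kf_j'|\le M^{k(n-k)/n}(\chi_{E_k}+\theta)J_j^{k/n}.
$$
Put $p_k=|E_k|/|D|$ and $t_k=\int_{E_k}J_j\big/\int_DJ_j$. H\"older's inequality gives
\begin{equation}\label{holder}
\Big|\frac1{|D|}\int_D\wedge^kf_j'\Big|\le M^{k(n-k)/n}(p_k+\theta)^{1-k/n}(t_k+\theta)^{k/n}\Big(\frac{|f_j(D)|}{|D|}\Big)^{k/n}.
\end{equation}
The limit $f$ is quasiconformal, and the maps $f_j$ are locally bounded in $W^{1,n}$. Their minors of order $k<n$ therefore converge weakly to those of $f$, see \cite[Chapter 8]{d}. Moreover, $\limsup|f_j(D)|\le|f(\overline D)|=\int_D|\det f'|$. Passing to a subsequence along which $p$ and $t$ converge, we obtain (\ref{holder}) for $f$.

Now shrink $D$ to a point $x$ which is a Lebesgue point of all minors of $f'$ and at which $\det f'(x)\ne0$. Again let $p$ and $t$ converge along a subsequence. By (\ref{wedge}),
$$
H_k(f'(x))\le M(p_k+\theta)^{1/k}(t_k+\theta)^{1/(n-k)},\qquad1\le k<n .
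$$
Normalizing the vectors $(p_k+\theta)$ and $(t_k+\theta)$, we get $H_*(f'(x))\le(1+n\theta)^2M$. Since $\theta\to0$ as $M\to\infty$, the proof is complete. \hfill$\square$

\subsec{Proof of Corollary \ref{corC}.}
Write $\kappa=(n-1)^{n-1}/n^n$, the maximum of $s^{n-1}(1-s)$ on $[0,1]$. We have $H^n=(H_1H_{n-1})^{n-1}$, and $p_1^{n-1}p_{n-1}\le\kappa$, $t_1t_{n-1}^{n-1}\le\kappa$ for all probability vectors. Hence $H(A)^n\le\kappa^2H_*(A)^{2n-2}$. The upper bound now follows from Theorem \ref{thmC}(1).

For $A=\diag(L,1,\dots,1,1/L)$ we have $H(A)=L^2$ and $H_k(A)=L^{n/(k(n-k))}$. Take $p_1=t_{n-1}$ close to $1-1/n$ and $p_{n-1}=t_1$ close to $1/n$, with the other weights small and fixed. As $L\to\infty$, the indices $1<k<n-1$ do not affect the maximum in the definition of $H_*$. Thus $\kappa H_*(A)^{n-1}\le(1+o(1))L^n$. Theorem \ref{thmC}(2), applied to the linear map $A$, gives the lower bound. \hfill$\square$

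\subsec{Remark.}
For $n=3$ the numbers $H_1^2$ and $H_2^2$ are the outer and inner dilatations. So for large $K$ every $K$-quasiconformal diffeomorphism in $\R^3$ is a uniform limit of maps with linear dilatation at most $(1+\eps)\sqrt{27K/4}$. Its own linear dilatation may be as large as $K^{2/3}$.

%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\subsec{Proof of Theorem \ref{thmB}.}
We move $a$ to $b$ by a shear in a tube, and then apply the construction in \ref{cubes}. The constants below depend only on $n$.

Let $\delta$ be a regularized distance in $G$ \cite[VI.2]{s}. It is smooth, comparable to $d(x,\partial G)$, and satisfies $|\partial^\nu\delta|\le C_\nu\delta^{1-|\nu|}$. The conformal metric $|dx|/\delta$ is complete. Let $\alpha:\R\to G$ be a unit speed geodesic whose restriction to $[0,L]$ is a shortest path from $a$ to $b$. Then $L\le Ck_G(a,b)$. Choose a parallel orthonormal normal frame $(E_i)$ along $\alpha$, and put
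$$
\Psi(s,y)=\exp_{\alpha(s)}\sum y_iE_i(s),\qquad-r<s<L+r,\quad y\in B^{n-1}(r).
$$
Near each point, after a similarity, the metric and its derivatives satisfy uniform bounds. Hence there is $r=r(n)>0$ such that $\Psi$ is a local diffeomorphism with $H(\Psi')\le4$, and is injective when $s$ is restricted to an interval of length $6r$. If $\Psi(s,y)=\Psi(s',y')$, then $\alpha(s)$ and $\alpha(s')$ are less than $2r$ apart. As $\alpha|[0,L]$ is shortest, this gives $|s-s'|<6r$. So $\Psi$ is injective.

Choose a smooth function $\omega:\R\to(0,1]$ with $\omega=1$ on $[0,L]$, $|\omega'|\le C\omega$, and $\int_{\R\setminus[0,L]}\omega<r$. Then
$$
\Xi(s,y)=\Psi\Big(\int_0^s\omega,\ \omega(s)y\Big)
$$
embeds the cylinder $Z=\R\times B^{n-1}(r)$ in $G$. It satisfies $H(\Xi')\le C$, $\Xi(0,0)=a$ and $\Xi(L,0)=b$.

Fix $\chi\in C_0^\infty(\R)$ and $\psi\in C_0^\infty(B^{n-1}(r))$ with values in $[0,1]$, such that $\chi(0)=\psi(0)=1$ and $|\chi'|\le1/2$. The map
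$$
\tau(s,y)=\big(s+L\,\chi(s/(L+1))\,\psi(y),\ y\big)
$$
is a compactly supported diffeomorphism of $Z$ taking $(0,0)$ to $(L,0)$. We have $\det\tau'\ge1/2$. Only one row of $\tau'$ differs from the identity matrix, so all its minors are at most $C(L+1)$ in absolute value.

Let $g=\Xi\circ\tau\circ\Xi^{-1}$ in $\Xi(Z)$, and let $g$ be the identity elsewhere. Then $g(a)=b$ and $|\wedge^kg'|\le C(L+1)(\det g')^{k/n}$. Since $k(n-k)\ge n-1$, it follows from (\ref{wedge}) and (\ref{four}) that
$$
H_*(g')\le C(L+1)^{n/(n-1)} .
$$
We may take $C\ge M_0$, where $M_0$ corresponds to $\eps=1$. Choose a cubical grid with a vertex at $a$, so fine that the closed cubes meeting the support of $g$ lie in $G$. Modify $g$ in these finitely many cubes as in \ref{cubes}. The resulting map has the required properties. \hfill$\square$

\subsec{Proof of Corollary \ref{corB}.}
The first assertion follows from Theorems \ref{vuthm} and \ref{thmB}, because $1\le K(f)\le H(f)^{n-1}$. Since $k_{B^n}\le\rho\le2k_{B^n}$, we obtain the upper bound for $D_n(K)$, and also the lower bound for large $K$. For the remaining $K\ge2$ use $D_n(K)\ge D_n(2)>0$. \hfill$\square$

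\subsec{Teichm\"uller's map.}
We recall the planar extremal map, see \cite{t} and \cite{al}. Fix $K>1$, write $c_1=c_1(K)$, and define $\beta>0$ by $\coth^2\beta=K$. Then $\mu(c_1)=2\beta$. So there is a conformal map $P$ of the rectangle
$$
Q=\{w=\xi+i\eta:\ 0<\xi<\pi/2,\ 0<\eta<\beta\}
$$
onto the upper half of $B^2$ that takes the vertices $0$, $\pi/2$, $\pi/2+i\beta$, $i\beta$ to $0$, $c_1$, $1$, $-1$.

The functions $\sin w$ and $i\cos w$ map $Q$ onto quarters $Q_1$ and $Q_2$ of two ellipses, both in the first quadrant. Define conformal maps $p_j$ on $Q_j$ by $p_1(\sin w)=P(w)=p_2(i\cos w)$. The linear map
$$
T(u_1+iu_2)=K^{-1/2}u_1+iK^{1/2}u_2
$$
takes $Q_1$ onto $Q_2$, and takes $\sin(\xi+i\beta)$ to $i\cos(\xi+i\beta)$. Hence $F=p_2\circ T\circ p_1^{-1}$ is a homeomorphism of the closed half-disk. It fixes the semicircle pointwise and satisfies $F(0)=c_1$.

By reflection, $P$ is holomorphic near $\overline Q$. The only zeros of $P'$ in $\overline Q$ are simple zeros at $0$ and $\pi/2$. Therefore $|p_j'(u)|$ is comparable to $|u|$, and $F'$ is bounded.

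The rotation of $F$ about the real axis is the map of $\overline{B^n}$ given by
$$
\widehat F(x_1,x')=\big(\operatorname{Re}F(z),\ \im F(z)\,x'/|x'|\big),\qquad z=x_1+i|x'| .
$$
Off the axis, the singular values of $\widehat F'$ are the two singular values $\sigma_+=K\sigma_-$ and $\sigma_-$ of $F'(z)$, together with $\sigma_0=\im F(z)/\im z$ repeated $n-2$ times. The rotated map was studied in \cite{av}. We need to know that $\sigma_0$ lies between the other two values with a definite margin.

\begin{lemma}\label{gap}
There is $c_0\in(0,1)$, depending only on $K$, such that in the open half-disk
$$
\min\{\sigma_+/\sigma_0,\ \sigma_0/\sigma_-\}\ge1+c_0(\im F(z))^2 .
$$
\end{lemma}

\begin{proof}
Put $\varrho_j=|p_j'|/\im p_j$. For $z=p_1(u)$ we have
\begin{equation}\label{ratio}
\sigma_\pm/\sigma_0=K^{\pm1/2}\varrho_2(Tu)/\varrho_1(u).
\end{equation}
By reflection in the top side, $P$ maps the rectangle $0<\xi<\pi/2$, $0<\eta<2\beta$ onto a half-plane. So does the Weierstrass function $\wp$ with periods $\pi$ and $4i\beta$. Hence $|P'|/\im P=|\wp'|/|\im\wp|$. We use the classical formulas \cite[23.8, 23.10]{n}
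$$
\wp(w-w')-\wp(w+w')=\frac{\wp'(w)\wp'(w')}{(\wp(w)-\wp(w'))^2},
$$
$$
\wp(w)=\mathrm{const}+\frac1{\sin^2w}-8\sum_{j\ge1}\frac{j\cos2jw}{e^{8j\beta}-1},\qquad|\im w|<4\beta .
$$
With $w'=\bar w$ they give
$$
\Big(\frac{|P'|}{\im P}\Big)^2=4\big(\wp(2\xi)-\wp(2i\eta)\big)
=\frac{4|\sin2w|^2}{\sin^22\xi\,\sinh^22\eta}+64\sum_{j\ge1}\frac{j\,|\sin2jw|^2}{e^{8j\beta}-1}.
$$
To obtain $\varrho_1^2$ we divide by $|\cos w|^2$, and to obtain $\varrho_2^2$ by $|\sin w|^2$. For both $u=\sin w$ and $u=i\cos w$ we have $4u_1u_2=\sin2\xi\sinh2\eta$. Thus
$$
\varrho_j(u)^2=u_1^{-2}+u_2^{-2}+R_j(u),\qquad j=1,2,
$$
where $R_j\ge0$ comes from the series. Expanding in exponentials, we see that $|\sin2jw/\sin w|$ and $|\sin2jw/\cos w|$ are at most $\sinh2j\beta/\sinh\beta$ in $Q$. Consequently
$$
R_1,R_2\le\frac{16}{\sinh^2\beta}\sum_{j\ge1}je^{-4j\beta}=\frac4{\sinh^2\beta\,\sinh^22\beta}=:R_0 .
$$
In $Q_1$ we have $u_1<\cosh\beta$ and $u_2<\sinh\beta$. Also
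$$
\frac{K^2-1}{\cosh^2\beta}=\frac{K-1/K}{\sinh^2\beta}=R_0\cosh2\beta .
$$
It follows that
\begin{align*}
K\varrho_2(Tu)^2-\varrho_1(u)^2&\ge(K^2-1)u_1^{-2}-R_0\ge R_0(\cosh2\beta-1),\\
K\varrho_1(u)^2-\varrho_2(Tu)^2&\ge(K-1/K)u_2^{-2}-R_0\ge R_0(\cosh2\beta-1).
\end{align*}
In particular $\varrho_1(u)\le\sqrt K\varrho_2(Tu)\le C/\im F(z)$, because $p_2'$ is bounded. Divide the two inequalities by $\varrho_1(u)^2$ and $\varrho_2(Tu)^2$, respectively, and use (\ref{ratio}).
\end{proof}

\subsec{Proof of Theorem \ref{thmA}.}
We push the point $c_1$ further out by a map which is conformal to high order along the axis. Lemma \ref{local} will then remove the excess of dilatation.

Choose real functions $\psi,\chi\in C_0^\infty(\R)$ with $\psi(c_1)=1$ and $\chi=1$ near $0$. Take their supports so small that
$$
v(x+iy)=\chi(y)\sum_{j=0}^4\psi^{(j)}(x)\frac{(iy)^j}{j!}
$$
is supported in $B^2$. Then $v$ is real on the real axis, and
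$$
\bar\partial v=O(y^4),\qquad\partial v=\psi'(x)+iy\psi''(x)+O(y^2),\qquad\frac{\im v}y=\psi'(x)+O(y^2).
$$
Let $\varphi(\zeta)=\zeta+\eps v(\zeta)$, where $\eps>0$ is small. Both singular values of $\varphi'$ equal $|\partial\varphi|(1+O(\eps y^4))$, and $\im\varphi/y=|\partial\varphi|(1+O(\eps y^2))$.

Let $g$ be the rotation of $\varphi\circ F$, and let $\Omega$ be $B^n$ with the $x_1$-axis removed. The map $g$ is continuous on $\overline{B^n}$ and smooth in $\Omega$, where $\det g'>0$. By Lemma \ref{gap} its derivative is bounded, so $g$ is Lipschitz. Moreover, $g$ is the identity on $\partial B^n$ and $g(0)=(c_1+\eps)e_1$.

Consider a point of $\Omega$, and put $y=\im F(z)>0$ and $\delta=c_0y^2/2$. By Lemma \ref{gap} and the above estimates, if $\eps$ is small enough, then the singular values of $g'$ satisfy
$$
\lambda_1\ge(1+\delta)\lambda_2,\qquad\lambda_{n-1}\ge(1+\delta)\lambda_n,\qquad H(g')\le K+C\eps y^4\le K+c\delta^2 .
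$$
Here $c$ is the constant of Lemma \ref{local}, and the choice of $\eps$ does not depend on the point. Put
$$
U=\{A\in U_K:\ |A|<3\sup|g'|\}.
$$
Where $H(g')<K$ we have $g'\in U$, and elsewhere in $\Omega$ we have $g'\in U^{(1)}$ by Lemma \ref{local}.

Lemma \ref{ci} now gives a Lipschitz map $f=g+\phi$ with $f'\in U_K$ almost everywhere in $B^n$. It agrees with $g$ on $\partial B^n$ and on the axis. By Lemma \ref{deg}, $f$ is a homeomorphism of $\overline{B^n}$. Extended by the identity, it is a quasiconformal map in $Id(\partial B^n)$ with $H(f)\le K$ and $|f(0)|=c_1+\eps$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%
\end{document}
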